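\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mu_{\min}}
\newcommand{\Hmu}{H^1_\mu(\R)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Scattering below the lightest standing wave for doubly nonlinear Schr\"odinger equations in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For three families of Schr\"odinger equations on the line with two nonlinear terms, we prove that every $H^1$ solution with less mass than the lightest standing wave disperses, whatever its energy.

The first family couples a focusing pointwise nonlinearity with a defocusing standard one, both $L^2$--supercritical. Its lightest standing wave is not a ground state and lies beyond the reach of the virial identity. In an explicit range of powers we show that all lighter solutions scatter, that a solution with the least mass either scatters or converges to the standing wave, and that at larger masses the lowest standing wave is the exact threshold for scattering.

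The second family is the doubly critical focusing equation, for which we obtain a global space--time bound at every mass below the critical one. The third consists of translation invariant equations with two competing powers, such as $|\psi|^6\psi-|\psi|^8\psi$, for which we again prove scattering below the least mass.

All the results come from a Morawetz inequality whose weight depends on the cumulative mass of the solution.
\end{abstract}

\section{Introduction}

The subject of this paper is the large time behaviour of solutions to the doubly nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
i\partial_t\psi=-\partial_{xx}^2\psi+\gamma|\psi|^{p-2}\psi-|\psi|^{q-2}\delta_0\psi,\qquad x\in\R .
\end{equation}
The pointwise term is focusing, while the standard one is focusing for $\gamma=-1$ and defocusing for $\gamma=1$.

Nonlinearities supported at a point model thin layers and impurities; see the survey \cite{T}. Without the standard term, well--posedness is due to \cite{AT}, blow--up was studied in \cite{HL}, and scattering was proved in \cite{AFH} below the ground state for $q>4$ and in \cite{HKV} for the defocusing critical equation. With both terms, the known results are mostly stationary. Boni and Dovetta \cite{BD} settled existence and uniqueness of ground states at prescribed mass for $\gamma=-1$, $p\le6$, $q\le4$. Star graphs were treated in \cite{ABD} and the case $\gamma=1$ in \cite{BBDT}. These works single out threshold masses below which there are no ground states, or no standing waves at all. It is natural to ask whether the thresholds govern the dynamics: \emph{must a solution that is too light to contain a standing wave disperse?}

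For a single power, sharp scattering thresholds are well understood \cite{KM,FXC,D,DM}. The proofs rely on the virial identity, which reaches the ground state because the latter optimizes a Gagliardo--Nirenberg inequality. When two nonlinearities compete this coincidence is lost, and the virial can become negative at masses where no standing wave exists. For the cubic--quintic equation in $\R^3$, Killip, Oh, Pocovnicu and Visan \cite{KOPV} proved scattering in the region of the mass--energy plane where the virial is positive. Part of the boundary of that region does not consist of solitons, and in \cite{KMV} the region was enlarged there by an unquantified amount. Whether solitons are the only obstruction is, to our knowledge, open. Standing waves of least mass have been studied locally \cite{CP,MRS}, but we know of no equation for which scattering had been proved all the way up to one lying beyond the virial threshold.

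We prove such results in dimension one. Solutions are always taken in $H^1(\R)$. They conserve the mass $\mu=\|\psi\|_2^2$ and the energy
\[
E(u):=\frac12\|u_x\|_2^2+\frac\gamma p\|u\|_p^p-\frac1q|u(0)|^q .
\]
We say that $\psi$ \emph{scatters forward} if $e^{-it\partial_{xx}^2}\psi(t)$ converges in $H^1(\R)$ as $t\to+\infty$, and that it \emph{scatters} if this happens in both time directions.

We first take $\gamma=1$ and
\begin{equation}\label{range}
p>6,\qquad q>4,\qquad 16(p-2)(p-q-2)>(p-6)(q+2)^2 .
\end{equation}
This implies $p>2q-2$, so that the defocusing term prevails at large amplitudes and all solutions are global. For $q=6$ the two conditions coincide. Moreover, \eqref{range} holds whenever $4<q\le10$ and $p\ge2q-1$, and for any $q>4$ once $p$ is large.

In this regime the masses of the standing waves $e^{i\omega t}\varphi$ have a positive minimum $\mm$ (Proposition \ref{waves}). For $\mu\ge\mm$ we denote by $\varphi_\mu$ the positive standing wave of mass $\mu$ with the smallest value at the origin.

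\begin{thm}[Below the least mass]\label{T1}
Let $\gamma=1$ and assume \eqref{range}. Every solution of \eqref{nls} with mass $\mu<\mm$ scatters, and
\[
\int_\R\|\psi(t)\|_\infty^6\,dt\le C(p,q,\mu)\sup_{t\in\R}\|\psi_x(t)\|_2<\infty .
\]
\end{thm}

No assumption is made on energy, symmetry or spatial decay. The wave $\varphi_{\mm}$ is not a ground state, and the theorem covers data with negative virial (Remark \ref{virial}). At the threshold, this wave is the only alternative to scattering.

\begin{thm}[At the least mass]\label{T2}
Let $\gamma=1$ and assume \eqref{range}. A solution of \eqref{nls} with mass $\mm$ either scatters forward or satisfies
\[
\lim_{t\to+\infty}\ \inf_{\theta\in\R}\|\psi(t)-e^{i\theta}\varphi_{\mm}\|_2=0 .
\]
\end{thm}

For heavier solutions the threshold is again a standing wave.

\begin{thm}[Above the least mass]\label{T3}
Let $\gamma=1$, assume \eqref{range}, and let $\psi$ be a solution of \eqref{nls} with datum $\psi_0$ and mass $\mu\ge\mm$.
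\begin{itemize}
\item[(i)] $\psi$ scatters forward if and only if $\limsup_{t\to+\infty}|\psi(0,t)|<\varphi_\mu(0)$.
\item[(ii)] Let $E(\psi_0)<E(\varphi_\mu)$. If $|\psi_0(0)|<\varphi_\mu(0)$, then $\psi$ scatters. Otherwise $|\psi(0,t)|>\varphi_\mu(0)$ for every $t$, and $\psi$ scatters in neither direction.
\end{itemize}
\end{thm}

We turn to the focusing equation with $p=6$ and $q=4$. By \cite[Theorem 1.5]{BD}, ground states exist only at the mass
\[
\mu^*=\sqrt3\,\Big(\frac\pi2-\arcsin\sqrt{\frac37}\Big),
\]
and the energy is non--negative at masses $\mu\le\mu^*$. The next result shows that $\mu^*$ is also the threshold for dispersion.

\begin{thm}[Doubly critical regime]\label{T4}
Let $\gamma=-1$, $p=6$ and $q=4$. There is an absolute constant $C$ such that every solution of \eqref{nls} with mass $\mu<\mu^*$ satisfies
\[
\int_\R\|\psi(t)\|_\infty^6\,dt\le\frac{C\sqrt{E(\psi_0)}}{\mu^*-\mu},\qquad\lim_{t\to\pm\infty}\|\psi(t)\|_\infty=0 .
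\]
\end{thm}

The method does not depend on the presence of a point interaction. Our last result concerns the one--dimensional counterpart of the cubic--quintic problem,
\begin{equation}\label{nls2}
i\partial_t\psi=-\partial_{xx}^2\psi-|\psi|^{p_1-2}\psi+|\psi|^{p_2-2}\psi,\qquad x\in\R .
\end{equation}

\begin{thm}[Two standard powers]\label{T5}
Let $p_1>6$ and $2p_1-6\le p_2\le10$, for instance $p_1=8$ and $p_2=10$. The masses of the standing waves of \eqref{nls2} have a positive minimum, and every solution with smaller mass scatters.
\end{thm}

Two limitations should be noted. In Theorem \ref{T4} we prove decay but not scattering, which for the purely quintic equation is known from \cite{D}. We also do not know whether Theorems \ref{T1}--\ref{T3} hold for all $p>2q-2$, or Theorem \ref{T5} for all $6<p_1<p_2$.

The proofs use no concentration--compactness. We label each point by the mass $m$ it encloses, and let $r(m)$ be the density at the point with label $m$. Standing waves then become the solutions $R$ of a second order boundary value problem in $m$. This change of variable is the Lagrangian coordinate of gas dynamics, and Benguria and Loss \cite{BL} used it to derive a sharp Gagliardo--Nirenberg inequality. We weight the momentum with a function $\chi(m)$. Its time derivative is bounded below by the boundary value problem itself, evaluated at $r$ and tested against $\chi'r^2$. For $\chi(m)=m$ this is the interaction Morawetz identity of \cite{CGT,PV}. The new point is that $\chi$ is arbitrary and can be fitted to the standing wave. We take $\chi'=\phi/R^2$, where $\phi$ solves the equation linearized at $R$, and show that the derivative is then a sum of squares.

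\medskip
Section \ref{s2} contains the Cauchy theory and a scattering criterion, and Section \ref{s3} the monotonicity formula. Theorems \ref{T1}--\ref{T3} are proved in Section \ref{s4}, Theorem \ref{T4} in Section \ref{s5}, and Theorem \ref{T5} in Section \ref{s6}.

\medskip\noindent\textit{Notation.} We write $\|u\|_p$ for the norm of $L^p(\R)$ and $\Hmu$ for the set of $H^1$ functions of mass $\mu$. Space derivatives are denoted by a subscript, all other derivatives by a prime.

\section{Preliminaries and a scattering criterion}\label{s2}

The three models have the form
\begin{equation}\label{gen}
i\partial_t\psi=-\partial_{xx}^2\psi-f(|\psi|^2)\psi-k(|\psi|^2)\delta_0\psi ,
\end{equation}
and we refer to them as follows:
\begin{itemize}
\item[(A)] $f(s)=-s^{p/2-1}$ and $k(s)=s^{q/2-1}$, with $p,q$ as in \eqref{range};
\item[(B)] $f(s)=s^2$ and $k(s)=s$, with mass $\mu<\mu^*$;
\item[(C)] $f(s)=s^{p_1/2-1}-s^{p_2/2-1}$ and $k=0$, with $p_1,p_2$ as in Theorem \ref{T5}.
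\end{itemize}
Fix a smooth $d\ge0$ with integral one and support in $[-1,1]$. Let $\psi_\varepsilon$ solve \eqref{gen} with $\delta_0$ replaced by $d_\varepsilon=\varepsilon^{-1}d(\cdot/\varepsilon)$.

\begin{lem}\label{cauchy}
For every $\psi_0\in\Hmu$, equation \eqref{gen} has a unique solution $\psi\in L^\infty(\R;H^1)$ with datum $\psi_0$. It is continuous in $H^1$ and conserves mass and energy. The solutions $\psi_\varepsilon$ with the same datum are bounded in $L^\infty(\R;H^1)$ and converge to $\psi$ in $L^2\cap L^\infty$, locally uniformly in time.
\end{lem}

\begin{proof}
The regularized nonlinearity is locally Lipschitz on $H^1$ and on $H^2$, so the classical theory \cite{Caz} applies to $\psi_\varepsilon$. The energy controls $\|u_x\|_2$ on $\Hmu$, even when $|u(0)|$ is replaced by $\|u\|_\infty$. In case (A) this follows from $q<p/2+1$ and $\|u\|_\infty^{p/2+1}\le C\|u\|_p^{p/2}\|u_x\|_2$. In case (B) it follows by applying $E\ge0$ to the translates of $\sqrt{\mu^*/\mu}\,u$, and in case (C) from Young's inequality.

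Hence the $\psi_\varepsilon$ are global, bounded in $H^1$ and uniformly Lipschitz in $H^{-1}$. A subsequence converges weakly in $H^1$, locally uniformly in time, to a solution $\psi$ of \eqref{gen}. Pairing the equation with $\psi$ shows that the mass is conserved. The convergence is therefore strong in $L^2$, hence in $L^\infty$, and $E(\psi(t))\le E(\psi_0)$.

If $\psi,\widetilde\psi$ are two solutions bounded in $H^1$ with the same datum, the difference of their nonlinear terms is a measure of total variation at most $C\|\psi-\widetilde\psi\|_\infty$. The dispersive estimate gives
\[
\|\psi(t)-\widetilde\psi(t)\|_\infty\le C\int_0^t(t-s)^{-1/2}\|\psi(s)-\widetilde\psi(s)\|_\infty\,ds ,
\]
so $\psi=\widetilde\psi$. Reversing time yields conservation of energy, and continuity in $H^1$ follows.
\end{proof}

\begin{lem}\label{criterion}
If $\int_0^\infty\|\psi(t)\|_\infty^6\,dt<\infty$, then $\|\psi(t)\|_\infty\to0$ as $t\to+\infty$. In cases (A) and (C), $\psi$ scatters forward.
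\end{lem}

\begin{proof}
Since $\psi$ is bounded in $H^1$ and Lipschitz in $H^{-1}$, the function $N(t):=\|\psi(t)\|_\infty$ is uniformly continuous. Hence it tends to zero.

In cases (A) and (C) the nonlinear term has total variation at most $CN^{3+\epsilon}$ for some $\epsilon>0$. The Strichartz estimate in $L^4_tL^\infty_x$ holds for sources in $L^{4/3}_t$ with values in finite measures \cite[Section 2]{HKV}. It gives
\[
\|N\|_{L^4(t_0,T)}\le C+C\Big(\sup_{t\ge t_0}N^\epsilon\Big)\|N\|_{L^4(t_0,T)}^3 .
\]
Taking $t_0$ large, a continuity argument shows that $N\in L^4(0,\infty)$. As $\|f(|\psi|^2)\psi\|_{H^1}\le CN^4$, the standard nonlinearity belongs to $L^1((0,\infty);H^1)$. This settles case (C).

In case (A), let $z(t)=\psi(0,t)$ for $t>0$, extended by zero, and let $Z=|z|^{q-2}z$. Then $Z\in L^{4/3}(\R)\subset\dot H^{-1/4}(\R)$. We use two standard facts: $\|(e^{it\partial^2_{xx}}v)(0)\|_{\dot H^{1/4}_t}\le C\|v\|_2$, and indicator functions of intervals are uniformly bounded multipliers on $\dot H^{1/4}$. They show that the first two terms in Duhamel's formula for $z$ lie in $\dot H^{1/4}$. The third is a multiple of $t_+^{-1/2}*Z$, which also lies in $\dot H^{1/4}$. Thus $z\in\dot H^{1/4}\cap L^\infty$, so that $Z\in\dot H^{1/4}$. By Plancherel's theorem,
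\[
\Big\|\int_{t_1}^{t_2}Z(s)e^{-is\partial_{xx}^2}\delta_0\,ds\Big\|_{H^1}\le C\|Z\mathbf 1_{[t_1,t_2]}\|_{\dot H^{-1/4}\cap\dot H^{1/4}} .
\]
The right--hand side tends to zero as $t_1,t_2\to+\infty$, and so $\psi$ scatters forward.
\end{proof}

\section{A monotonicity formula in the mass variable}\label{s3}

Let $u\in\Hmu$. In cases (A) and (B) we fold the line at the origin, setting $\Omega=(0,+\infty)$ and $U=(U_1,U_2)=(u(x),u(-x))$. In case (C) we set $\Omega=\R$ and $U=U_1=u$. Define
\[
\rho:=|U|^2,\qquad j:=\im(\overline U\cdot U_x),\qquad m(x):=\int_{\inf\Omega}^x\rho\,dy\in[0,\mu] .
\]
Splitting each $|\partial_xU_i|^2$ into its modulus and phase parts, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\rho|U_x|^2-j^2\ge\rho\sum_i(\partial_x|U_i|)^2\ge\frac14\rho_x^2 .
\end{equation}
Let $P(s):=sf(s)-\int_0^sf$ and $\kappa(r):=k(r/2)$. Given a smooth $w>0$ on $[0,\mu]$, put $\chi(m):=\int_0^mw$ and
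\begin{align*}
I_w(u)&:=\int_\Omega\chi(m)\,j\,dx,\\
J_w(u)&:=\int_\Omega\Big[2w(m)\big(\rho|U_x|^2-j^2\big)+\frac12\big(w(m)\rho\big)_x\rho_x-w(m)\rho\sum_iP(|U_i|^2)\Big]dx-\frac{w(0)}2\rho(0)^2\kappa(\rho(0)) .
\end{align*}
Both functionals are continuous on $\Hmu$. Since $dm=\rho\,dx$, \eqref{cs} yields
\begin{equation}\label{bounds}
|I_w(u)|^2\le\|\chi\|_{L^2(0,\mu)}^2\big(\|u_x\|_2^2-\||u|_x\|_2^2\big),\qquad J_w(u)\ge J_w(|u|) .
\end{equation}

\begin{prop}\label{mono}
Every solution of \eqref{gen} with mass $\mu$ satisfies, for $t_1<t_2$,
\[
I_w(\psi(t_2))-I_w(\psi(t_1))\ge\int_{t_1}^{t_2}J_w(\psi(t))\,dt .
\]
\end{prop}

\begin{proof}
Consider first a solution $\psi_\varepsilon$ of the regularized equation with datum in $H^2$, and set $\varrho=|\psi_\varepsilon|^2$. Let $a=\chi(m)$ on $\Omega$, extended as an odd function in cases (A) and (B). Then $I_w=\im\int_\R a\,\overline{\psi_\varepsilon}\,\partial_x\psi_\varepsilon$. In those cases $j(0)=0$, so that $m_t=-2j$ in all three cases. Hence
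\[
a_t=-2w(m)j,\qquad a_x=w(m)\rho\qquad\text{on }\Omega ,
\]
and $a_x\in H^1(\R)$. The local momentum law gives
\[
\frac{dI_w}{dt}=\int_\Omega a_tj\,dx+\int_\R\Big[2a_x|\partial_x\psi_\varepsilon|^2+\frac12a_{xx}\varrho_x-a_xP(\varrho)-(a\varrho)_x\,k(\varrho)\,d_\varepsilon\Big]dx .
\]
When $k\ne0$ we have $a(0)=0$, so $|a|d_\varepsilon\le C\mathbf 1_{[-\varepsilon,\varepsilon]}$. The last term thus contributes $-a_x(0)\varrho(0)k(\varrho(0))+O(\sqrt\varepsilon)$, with a constant depending only on $w$ and the $H^1$ bound. Folding the other integrals and using $\rho(0)=2\varrho(0)$, we obtain
\[
\frac{dI_w}{dt}=J_w(\psi_\varepsilon)+O(\sqrt\varepsilon) .
\]
The integrated form of this identity extends to data in $H^1$ by continuous dependence.

Now let $\varepsilon\to0$. By Lemma \ref{cauchy}, $\psi_\varepsilon(t)\to\psi(t)$ weakly in $H^1$ and strongly in $L^2\cap L^\infty$, so $I_w$ passes to the limit. The part of $J_w$ which is quadratic in $U_x$ is a non--negative form with uniformly convergent coefficients, and the remaining terms converge. Therefore $J_w(\psi(t))\le\liminf J_w(\psi_\varepsilon(t))$, and Fatou's lemma concludes the proof.
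\end{proof}

It remains to bound $J_w$ from below. Call $u$ \emph{regular} if it is smooth, positive, and a multiple of $e^{-|x|}$ near each of $\pm\infty$. Regular functions are dense among the non--negative elements of $\Hmu$, so by \eqref{bounds} it is enough to consider them.

For regular $u$ the map $x\mapsto m$ is invertible, and we set $r(m):=\rho(x)$. The function $r$ is smooth on $[0,\mu]$ with $r(\mu)=0$, and $r(0)=0$ in case (C). In cases (A) and (B) we also write $U=\sqrt r\,(\cos\theta,\sin\theta)$, where $\theta(0)=\pi/4$. Let
\[
h(r):=\frac{4P(r/2)}{r^2}\quad\text{in cases (A), (B)},\qquad h(r):=\frac{2P(r)}{r^2}\quad\text{in case (C)} .
\]
Substituting $dx=dm/r$ and $\partial_x=r\partial_m$ gives
\begin{equation}\label{split}
2J_w(u)=Q_w(r)+D,\qquad Q_w(r):=\int_0^\mu\big[(wr^2)'r'-wr^2h(r)\big]dm-w(0)r(0)^2\kappa(r(0)) ,
\end{equation}
where $D=0$ in case (C), and otherwise
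\begin{equation}\label{defect}
D=\int_0^\mu w\Big[4r^3\theta'^2-2\big(P(r\cos^2\theta)+P(r\sin^2\theta)-2P(r/2)\big)\Big]dm .
\end{equation}
In case (A) the function $P$ is strictly concave, so $D\ge0$.

\begin{remark}\label{dict}
Let $\varphi>0$ be a standing wave of mass $\nu$ and frequency $\omega>0$, even in cases (A) and (B), and let $R(m)$ be its density in the mass variable. Then $R'=2\varphi_x/\varphi$. The first integral $\varphi_x^2=\omega\varphi^2-\int_0^{\varphi^2}f$ gives
\[
-R''=h(R)\ \text{ on }(0,\nu),\qquad R(\nu)=0,\qquad R'(\nu)=-2\sqrt\omega .
\]
The condition at $m=0$ is $-R'(0)=\kappa(R(0))$ in cases (A) and (B), and $R(0)=0$ in case (C). Conversely, $dx=dm/R$ recovers $\varphi$ from a positive solution $R$. Observe that $Q_w(r)$ is the weak form of this problem, tested against $wr^2$.
\end{remark}

\begin{lem}\label{identity}
Let $R,\phi>0$ solve $-R''=h(R)$ and $-\phi''=h'(R)\phi$ on $[0,\mu]$, with $-R'(0)=\kappa(R(0))$ in cases (A) and (B). Set
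\[
w:=\frac\phi{R^2},\qquad g:=\frac rR,\qquad\Theta:=\phi R'-\phi'R .
\]
Then $\Theta'=\phi\,(Rh'(R)-h(R))$ and
\[
Q_w(r)=\int_0^\mu\Big[2\phi Rgg'^2-\Theta g^2g'+\phi g^2\big(gh(R)-h(Rg)\big)\Big]dm+\phi g^2\big(g\kappa(R)-\kappa(Rg)\big)\Big|_{m=0} .
\]
\end{lem}

\begin{proof}
The formula for $\Theta'$ is immediate. Moreover $wr^2=\phi g^2$, and
\[
(\phi g^2)'(Rg)'=2\phi Rgg'^2-\Theta g^2g'+R'(\phi g^3)' .
\]
It suffices to integrate the last term by parts, recalling that $g(\mu)=0$, and that $g(0)=0$ in case (C).
\end{proof}

Since $g(\mu)=0$ and $((g^{3/2})')^2=\frac94gg'^2$, the first term controls the supremum norm:
\begin{equation}\label{sup}
\|u\|_\infty^6\le\max r^3\le\frac94\,\big(\max R^3\big)\int_0^\mu\frac{dm}{\phi R}\,\int_0^\mu\phi Rgg'^2\,dm .
\end{equation}
The other terms will be handled by completing a square. For $\sigma>0$ put $b_\sigma:=(g^\sigma-1)/\sigma$, and note that
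\begin{equation}\label{der}
(g^3b_\sigma)'=g^2\big((3+\sigma)b_\sigma+1\big)g' .
\end{equation}

\begin{lem}\label{square}
Let $0<2\sigma\le\beta$, $B>0$, $0<\vartheta<1$, and set $L:=B\sigma(\beta-\sigma)/\beta$. At every point where
\begin{equation}\label{disc}
(3+\sigma)^2\Theta^2\le8\vartheta L\,\phi^2R^{2+\beta},
\end{equation}
one has
\[
2\phi Rgg'^2+(3+\sigma)\Theta g^2b_\sigma g'+B\phi R^{1+\beta}g^3(b_\beta-b_\sigma)\ge(1-\sqrt\vartheta)\big(2\phi Rgg'^2+L\phi R^{1+\beta}g^3b_\sigma^2\big) .
\]
\end{lem}

\begin{proof}
For $y\ge0$ and $e\ge2$, Bernoulli's inequality $y^{e-1}\ge1+(e-1)(y-1)$, multiplied by $y$, gives $y^e-1-e(y-1)\ge(e-1)(y-1)^2$. With $y=g^\sigma$ and $e=\beta/\sigma$ this reads $B(b_\beta-b_\sigma)\ge Lb_\sigma^2$. What is left is a quadratic form in $g^{1/2}g'$ and $g^{3/2}b_\sigma$. By \eqref{disc}, its mixed term is at most $\sqrt\vartheta$ times the sum of the diagonal ones.
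\end{proof}

\section{Competing standard and pointwise nonlinearities: the case $\gamma=1$}\label{s4}

Throughout this section we are in case (A). Setting $\alpha:=(q-4)/2$ and $\beta:=(p-6)/2$, we have
\[
h(r)=-\frac B\beta r^{1+\beta},\qquad\kappa(r)=\Big(\frac r2\Big)^{1+\alpha},
\]
for a constant $B>0$. Condition \eqref{range} becomes
\begin{equation}\label{range2}
\alpha,\beta>0,\qquad\beta(3+\alpha)^2<8(2+\beta)(\beta-\alpha) .
\end{equation}
It forces $\beta>2\alpha$, because $8(1+\alpha)\le(3+\alpha)^2$.

It is convenient to measure the mass from infinity. For $s>0$, let $S(n)$ solve $S''=\frac B\beta S^{1+\beta}$ with $S(0)=0$ and $S'(0)=s$. On its maximal interval $S$ increases to $+\infty$, and
\begin{equation}\label{first}
S'^2=s^2+c_0S^{2+\beta},\qquad c_0:=\frac{2B}{\beta(2+\beta)} .
\end{equation}
The function $\Phi:=\partial_sS$ solves the linearized equation with $\Phi(0)=0$ and $\Phi'(0)=1$, so it is positive for $n>0$. Define
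\[
W:=\Phi'S-\Phi S'=B\int_0^n\Phi S^{1+\beta},\qquad\sigma:=\frac W{\Phi S'},\qquad\eta:=\frac{SS''}{S'^2}=\Big(1+\frac\beta2\Big)\frac{c_0S^{2+\beta}}{S'^2} .
\]
By \eqref{first}, $\eta$ has positive derivative and runs from $0$ to $1+\beta/2$.

\begin{lem}\label{ode}
The quantity $\sigma$ is a strictly increasing function of $\eta$, independent of $s$, with range $(0,\beta/2)$. Moreover,
\begin{equation}\label{W}
W\le\frac{B\,\Phi S^{2+\beta}}{(2+\beta)S'} .
\end{equation}
\end{lem}

\begin{proof}
Both $\sigma$ and $\eta$ are invariant under the scaling $S\mapsto\lambda S(\lambda^{\beta/2}\,\cdot)$, which gives the independence of $s$. Differentiating $1+\sigma=S\Phi'/(\Phi S')$ we find
\[
G:=\frac{d\sigma}{d\log S}=(\beta-\sigma)\eta-\sigma(1+\sigma) .
\]
At a zero of $G$ we have $\sigma<\beta$, hence $G'=(\beta-\sigma)\eta'>0$. So if $G(n_1)\le0$, then $G<0$ on $(0,n_1)$. This is impossible, since $\sigma>0$ and $\sigma\to0$ as $n\to0$. Therefore $G>0$ and $\sigma<\beta$. As $S\to\infty$, $\sigma$ tends to the positive root of $(\beta-\sigma)(1+\beta/2)=\sigma(1+\sigma)$, which is $\beta/2$.

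Finally, the Wronskian $\Phi'S'-\Phi S''$ equals $s$, so $\Phi/S'$ is increasing. Writing $W=B\int_0^n(\Phi/S')S^{1+\beta}S'$ gives \eqref{W}.
\end{proof}

\begin{prop}\label{waves}
Up to a phase, the standing waves are positive and even, and are parametrized by $A=2\varphi(0)^2$ in an interval $(0,A_{\max})$. There is $A_*\in(0,A_{\max})$ such that their mass $\nu(A)$ decreases strictly from $+\infty$ on $(0,A_*]$ and increases strictly on $[A_*,A_{\max})$. The value $\sigma_0(A)$ of $\sigma$ at $n=\nu(A)$ satisfies $\sigma_0\le\alpha$ for $A\le A_*$, with equality at $A_*$.
\end{prop}

\begin{proof}
On each half--line, a non--zero $H^1$ solution of $\varphi_{xx}=\omega\varphi+|\varphi|^{p-2}\varphi$ has constant phase and satisfies $|\varphi|_x^2=\omega|\varphi|^2+\frac2p|\varphi|^p$. This excludes $\omega<0$. It also excludes $\omega=0$, since $|x|^{-2/(p-2)}$ is not square integrable at infinity. Thus $|\varphi|$ decreases away from the origin, and it is even by continuity.

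By Remark \ref{dict}, standing waves correspond to $R(m)=S(\nu-m)$ with
\[
S(\nu)=A,\qquad S'(\nu)=\kappa(A) .
\]
By \eqref{first} this means $s^2=\kappa(A)^2-c_0A^{2+\beta}>0$, which defines $A_{\max}$ because $\beta>2\alpha$. The value of $\eta$ at $n=\nu$ is a multiple of $A^{\beta-2\alpha}$ and sweeps the interval $(0,1+\beta/2)$. By Lemma \ref{ode}, $\sigma_0$ increases from $0$ to $\beta/2$, and so it equals $\alpha$ at a unique $A_*$.

Differentiating the two boundary conditions in $A$ and eliminating $ds/dA$, we get
\[
s\,\frac{d\nu}{dA}=\Phi'(\nu)-\kappa'(A)\Phi(\nu)=(\sigma_0-\alpha)\frac{\Phi(\nu)S'(\nu)}A .
\]
Lastly, $\nu\ge A/\kappa(A)$ by convexity of $S$, so $\nu\to\infty$ as $A\to0$.
\end{proof}

Hence $\mm=\nu(A_*)$, the waves $\varphi_\nu$ are those with $A\le A_*$, and $\varphi_\nu(0)$ is continuous and decreasing in $\nu$. To $\varphi_\nu$ we associate
\[
R(m):=S(\nu-m),\qquad\phi(m):=\Phi(\nu-m),\qquad w:=\phi/R^2 .
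\]
These are smooth and positive on $[0,\nu)$, and $\Theta(m)=W(\nu-m)$.

\begin{prop}\label{key}
Let $\nu\ge\mm$. There is $c>0$ with the following property. If $u$ is regular with mass $\mu<\nu$, and either $\nu=\mm$ or $u(0)\le\varphi_\nu(0)$, then
\[
J_w(u)\ge c\int_0^\mu\big(\phi Rgg'^2+\phi R^{1+\beta}g^3b_{\sigma_0}^2\big)\,dm .
\]
\end{prop}

\begin{proof}
We have $2J_w(u)\ge Q_w(r)$, and we use Lemma \ref{identity}. Since $\phi\kappa(R)=\Theta/\sigma_0$ at $m=0$, the boundary term equals
\[
\frac{\Theta(0)}{\sigma_0}\,g(0)^3\big(1-g(0)^\alpha\big) .
\]
Either $\sigma_0=\alpha$, or $\sigma_0<\alpha$ and $g(0)\le1$. In both cases this term is at least
\[
-\Theta g^3b_{\sigma_0}\Big|_{m=0}=\int_0^\mu(\Theta g^3b_{\sigma_0})'\,dm .
\]
Now $\Theta'=-B\phi R^{1+\beta}$ and $gh(R)-h(Rg)=BR^{1+\beta}g\,b_\beta$. With \eqref{der}, we obtain
\[
Q_w(r)\ge\int_0^\mu\Big[2\phi Rgg'^2+(3+\sigma_0)\Theta g^2b_{\sigma_0}g'+B\phi R^{1+\beta}g^3(b_\beta-b_{\sigma_0})\Big]dm .
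\]
By Lemma \ref{ode}, $0\le\Theta\le\sigma_0\phi|R'|$ on $[0,\nu]$. Multiplying this bound by \eqref{W} gives
\[
\Theta^2\le\frac{B\sigma_0}{2+\beta}\,\phi^2R^{2+\beta} .
\]
Thus \eqref{disc} holds with $\sigma=\sigma_0$ and
\[
\vartheta=\frac{\beta(3+\sigma_0)^2}{8(2+\beta)(\beta-\sigma_0)} ,
\]
and $\vartheta<1$ by \eqref{range2}, since $\sigma_0\le\alpha$. Lemma \ref{square} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\nu=\mm$. By Proposition \ref{key}, \eqref{sup} and density, $J_w(u)\ge c\|u\|_\infty^6$ for all $u\in\Hmu$. Proposition \ref{mono} and \eqref{bounds} give the space--time bound. Scattering follows from Lemma \ref{criterion} and time reversal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\textit{Part 1. Statement (i).} The condition is necessary, because free $H^1$ waves tend to zero in $L^\infty$. Conversely, if it holds, choose $\nu>\mu$ so close to $\mu$ that $|\psi(0,t)|<\varphi_\nu(0)$ for all $t$ larger than some $t_0$. By Proposition \ref{key}, \eqref{sup} and density, $J_w(\psi(t))\ge c\|\psi(t)\|_\infty^6$ for $t\ge t_0$. We conclude as before.

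\medskip
\noindent\textit{Part 2. Statement (ii).} Let $\omega$ be the frequency of $\varphi_\mu$ and let $y=\varphi_\mu(0)$. The functional $\frac12\|u_x\|_2^2+\frac\omega2\|u\|_2^2+\frac1p\|u\|_p^p$ is convex, and its derivative at $\varphi_\mu$ is $y^{q-1}\delta_0$. Hence, for $u\in\Hmu$,
\[
E(u)-E(\varphi_\mu)\ge y^{q-1}\big(|u(0)|-y\big)-\frac1q\big(|u(0)|^q-y^q\big) .
\]
The right--hand side is continuous in $|u(0)|$ and vanishes at $y$. If $E(\psi_0)<E(\varphi_\mu)$, then $|\psi(0,t)|$ stays at a positive distance from $y$, and always on the same side. It remains to apply (i) in both time directions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\varphi=\varphi_{\mm}$, with its associated $R,\phi,w$. The weight $w$ now blows up at the endpoint, like $(\mm-m)^{-1}$, but its primitive $\chi$ is still square integrable. For a function of mass at most $\mm$, at points $x\ge0$ where $m(x)<\mm$, we set
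\[
g(x):=\frac{\rho(x)}{R(m(x))},\qquad\Delta(x):=\dist\big(g(x)^{3/2},\{0,1\}\big) .
\]

\noindent\textit{Part 1. An integrated estimate.} Fix $m_1<\mm$. Since $g^3b_\alpha^2\ge c\Delta^2$, the integral in Proposition \ref{key} controls the squared norm of $\Delta$ in $H^1(0,m_1)$, in the mass variable. By the Sobolev embedding and density, every $u$ with mass in $(m_1,\mm)$ satisfies
\begin{equation}\label{dist}
J_w(u)\ge c(m_1)\,\Delta(x)^2\qquad\text{whenever }m(x)<m_1 .
\end{equation}
For $\lambda<1$ close to $1$, the weight $w_\lambda(m):=w(\lambda m)$ is smooth on $[0,\mm]$. Compare $J_{w_\lambda}(\psi)$ with $\lambda^{-2}J_w(\sqrt\lambda\,\psi)$. The terms containing derivatives coincide. In the latter, the non--negative term containing $P$ is multiplied by $\lambda^{p/2-1}$ and the boundary term by $\lambda^{q/2-1}$. Therefore
\[
J_{w_\lambda}(\psi)\ge\lambda^{-2}J_w(\sqrt\lambda\,\psi)-C(1-\lambda) .
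\]
By \eqref{bounds}, $I_{w_\lambda}(\psi(t))$ is bounded uniformly in $\lambda$ and $t$. Apply Proposition \ref{mono} on $[0,T]$, use \eqref{dist}, and let first $\lambda\to1$ and then $T\to\infty$. For every $x\ge0$ we get
\begin{equation}\label{int}
\int_{\{t>0\,:\,m(x,t)<m_1\}}\Delta(x,t)^2\,dt<\infty .
\end{equation}
At $x=0$, uniform continuity shows that $g(0,t)$ tends either to $0$ or to $1$. In the first case $\psi$ scatters forward, by Theorem \ref{T3}(i).

\medskip
\noindent\textit{Part 2. Convergence.} Suppose that $g(0,t)\to1$, and let $t_n\to+\infty$. Along a subsequence, $\psi(t_n+\cdot)$ converges weakly in $H^1$, and locally uniformly in $(x,t)$, to a solution $\Psi$ of mass at most $\mm$. From now on $\rho,j,m,g$ refer to $\Psi$.

By \eqref{int}, $g$ takes only the values $0$ and $1$ where $m<\mm$. As $g(0,t)=1$, continuity gives $m_x=R(m)$, that is, $\rho=2\varphi^2$ for all $t$. In particular $\Psi$ has mass $\mm$, and $j=-m_t/2=0$.

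Proposition \ref{mono} with the weight $1$ now gives $\int_{t_1}^{t_2}J_1(\Psi)\,dt\le0$. On the other hand, \eqref{cs} and the concavity of $P$ give
\[
J_1(\Psi)\ge J_1(|\Psi|)\ge J_1(\varphi)=\tfrac12Q_1(R)=0 .
\]
So both inequalities are equalities for almost every $t$. The second forces $|\Psi|$ to be even, by strict concavity, hence $|\Psi|=\varphi$. The first then forces the phase to be constant in $x$. By continuity, $\Psi(\cdot,0)=e^{i\theta}\varphi$ for some $\theta$. Since no mass is lost, $\psi(t_n)\to e^{i\theta}\varphi$ in $L^2$ along the subsequence, and the theorem follows.
\end{proof}

\begin{remark}\label{virial}
Along the branch $\varphi_\mu$ the energy has derivative $-\omega/2<0$. It tends to zero as $\mu\to\infty$, because $\|\partial_x\varphi_\mu\|_2^2+\|\varphi_\mu\|_p^p\le\varphi_\mu(0)^q$. Hence $E(\varphi_\mu)>0$, and none of these waves is a ground state.

The virial functional
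\[
V(u)=\|u_x\|_2^2+\frac{p-2}{2p}\|u\|_p^p-\frac12|u(0)|^q
\]
vanishes at $\varphi=\varphi_{\mm}$. Away from the origin its derivative there is $-2\omega\varphi+\beta\varphi^{p-1}$, which is not a multiple of $\varphi$. One can therefore decrease $V$ and the mass simultaneously, and there are data of mass less than $\mm$ with $V<0$.
\end{remark}

\section{The doubly critical regime $\gamma=-1$, $p=6$, $q=4$}\label{s5}

In case (B) the problem in the mass variable is linear, with $h(r)=r/3$ and $\kappa(r)=r/2$. The only difficulty is that $D$ has no sign when the solution is not even.

\begin{proof}[Proof of Theorem \ref{T4}]
Take
\[
R(m)=\phi(m)=\sin\frac{\mu^*-m}{\sqrt3},\qquad w=\frac1R .
\]
The boundary condition $-R'(0)=R(0)/2$ reads $\cot(\mu^*/\sqrt3)=\sqrt3/2$, which is exactly the definition of $\mu^*$. Here $\Theta=0$, so Lemma \ref{identity} gives $Q_w(r)=\int_0^\mu2R^2gg'^2\,dm$. Since $P(s)=\frac23s^3$ and $\cos^6\theta+\sin^6\theta=\frac14+\frac34\cos^22\theta$, formulas \eqref{split}--\eqref{defect} become
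\[
2J_w(u)=\int_0^\mu R^2(Y-\zeta^2)\,dm,\qquad Y:=2gg'^2+4g^3\theta'^2,\qquad\zeta:=g^{3/2}\cos2\theta .
\]
The Cauchy--Schwarz inequality gives $\zeta'^2\le\frac98Y$. Moreover $\zeta(0)=\zeta(\mu)=0$ and $\mu<\mu^*<\pi/\sqrt3$. By the Poincar\'e inequality,
\[
\int_0^\mu R^2\zeta'^2\,dm=\int_0^\mu\Big[(R\zeta)'^2-\frac13(R\zeta)^2\Big]dm\ge\frac83\int_0^\mu R^2\zeta^2\,dm .
\]
Hence $\int R^2\zeta^2\le\frac{27}{64}\int R^2Y$, and $2J_w(u)\ge\int_0^\mu R^2gg'^2\,dm$. As $\int_0^\mu R^{-2}\le C/(\mu^*-\mu)$, \eqref{sup} and density yield
\[
J_w(u)\ge c\,(\mu^*-\mu)\|u\|_\infty^6\qquad\text{for all }u\in\Hmu ,
\]
with $c$ an absolute constant.

Finally, $\chi\in L^2(0,\mu^*)$, and $\|u_x\|_2^2-\||u|_x\|_2^2=2E(u)-2E(|u|)\le2E(u)$. So \eqref{bounds} gives $|I_w(\psi(t))|\le C\sqrt{E(\psi_0)}$, and we conclude by Proposition \ref{mono} and Lemma \ref{criterion}.
\end{proof}

\section{Two competing standard nonlinearities}\label{s6}

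We are now in case (C). With $\alpha:=(p_1-6)/2$ and $\beta:=(p_2-6)/2$, the hypothesis reads $0<2\alpha\le\beta\le2$. Rescaling $r$ and $m$ multiplies $Q_w$ by a positive constant and all masses by a common factor. We may thus assume that
\[
h(r)=\frac{r^{1+\alpha}}\alpha-\frac{r^{1+\beta}}\beta,\qquad\text{so that}\qquad rh'(r)-h(r)=r^{1+\alpha}-r^{1+\beta} .
\]

\begin{proof}[Proof of Theorem \ref{T5}]
\textit{Part 1. The lightest standing wave.} By the first integral, standing waves have $\omega>0$ and are positive up to a phase. By Remark \ref{dict} they correspond to the positive arches of $-R''=h(R)$. These are parametrized by their height $A$, which ranges between $0$ and the positive zero of $h$. The length $\nu(A)$ of the arch tends to infinity at both ends of this range, because $h'(0)=0$ and because the other end is an equilibrium. So it attains a positive minimum $\nu$.

Let $R$ be a minimizing arch on $[0,\nu]$, with height $A$. Let $\phi$ be its derivative with respect to $A$, the centre being kept fixed. Then $\phi$ solves the linearized equation and is symmetric about $\nu/2$, with $\phi(\nu/2)=1$. By minimality, $\phi(0)=\phi(\nu)=0$. The Wronskian $\phi'R'-\phi R''$ equals $h(A)>0$, so $\phi/R'$ is increasing on $[0,\nu/2)$. In particular $\phi>0$ on $(0,\nu)$.

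\medskip
\noindent\textit{Part 2. A bound on $\Theta$.} By symmetry we work on $[0,\nu/2]$. There $\Theta'=\phi(R^{1+\alpha}-R^{1+\beta})$, and $\Theta$ vanishes at both endpoints. Hence $A>1$, $\Theta\ge0$, and, using $R$ as variable of integration,
\[
\int_0^A\frac\phi{R'}\,(R^{1+\alpha}-R^{1+\beta})\,dR=0 .
\]
Since $\phi/R'$ is increasing and the second factor changes sign from positive to negative, we deduce that $\int_0^A(R^{1+\alpha}-R^{1+\beta})\,dR\ge0$. Thus
\[
A^{\beta-\alpha}\le\frac{2+\beta}{2+\alpha}\le\frac{(1+\alpha)\beta}{(1+\beta)\alpha},
\]
the second inequality being equivalent to $\alpha\beta\le2$. It follows that $h'\ge0$ on $[0,A]$. So $\phi$ is concave, and non--decreasing on $[0,\nu/2]$.

Put $\tau:=\beta-\alpha$ and $\ell:=2+\alpha>\tau$. For $y\le1$ we have $h(y)\ge\frac\tau{\alpha\beta}y^{1+\alpha}$. Therefore, where $R\le1$,
\[
R'^2\ge2\int_R^1h\ge\frac{2\tau}{\alpha\beta\ell}(1-R^\ell)\ge\frac{2\tau}{\alpha\beta\ell}(1-R^\tau) .
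\]
Using the monotonicity of $\phi$ and discarding the negative part of $\Theta'$, we get
\[
\frac\Theta\phi\le\sqrt{\frac{\alpha\beta\ell}{2\tau}}\int_0^{\min\{R,1\}}y^{1+\alpha}\sqrt{1-y^\tau}\,dy=\sqrt{\frac{\alpha\beta\ell}{2\tau}}\int_0^{\min\{R,1\}}y^{\beta/2}\sqrt{y^{\ell-\tau}-y^\ell}\,dy .
\]
The maximum of $y^{\ell-\tau}-y^\ell$ on $[0,1]$ is $\vartheta\tau/\ell$, where $\vartheta:=(1-\tau/\ell)^{\ell/\tau-1}<1$. Consequently
\[
\Theta^2\le\frac{2\vartheta\alpha\beta}{(2+\beta)^2}\,\phi^2R^{2+\beta}\le\frac{\vartheta\alpha}4\,\phi^2R^{2+\beta} .
\]
As $\alpha\le1$ and $(\beta-\alpha)/\beta\ge1/2$, this implies \eqref{disc} on $[0,\nu]$, with $\sigma=\alpha$ and $B=1$.

\medskip
\noindent\textit{Part 3. Conclusion.} Let $\mu<\nu$. Translate $R$ and $\phi$ so that $[0,\mu]$ lies in the interior of the arch, and take $w=\phi/R^2$. For regular $u\in\Hmu$,
\[
\phi g^2\big(gh(R)-h(Rg)\big)=\phi R^{1+\beta}g^3(b_\beta-b_\alpha)-\Theta'g^3b_\alpha .
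\]
We insert this in Lemma \ref{identity} and integrate the last term by parts, using \eqref{der} and $g(0)=g(\mu)=0$. The result is
\[
2J_w(u)=\int_0^\mu\Big[2\phi Rgg'^2+(3+\alpha)\Theta g^2b_\alpha g'+\phi R^{1+\beta}g^3(b_\beta-b_\alpha)\Big]dm .
\]
By Part 2, Lemma \ref{square}, \eqref{sup} and density, $J_w(u)\ge c\|u\|_\infty^6$ on $\Hmu$. Proposition \ref{mono}, \eqref{bounds} and Lemma \ref{criterion} then show that every solution of mass $\mu$ scatters.
\end{proof}

\end{document}
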